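\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\renewcommand\O{\Omega}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\OK{\mathcal{O}}
\newcommand\p{\mathfrak{p}}
\newcommand\Reg{\mathrm{Reg}}
\newcommand\pf{\noindent\textbf{Proof}\hspace{5pt}}
\newcommand\qed{\hspace{\stretch{1}}$\Box$\medskip}

\begin{document}

\title{The possible equivalence classes of product measures on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_r$ be the law of an infinite sequence of tosses of a coin with bias $r$. Austin found two such measures which are continuous images of one another but are not homeomorphic. We determine all the ways in which a class of mutual continuous images can split into homeomorphism classes. Every such class is finite, which answers a question of Mauldin. Conversely, for any positive integers $n_1,\ldots,n_k$ there is a class which splits into exactly $k$ homeomorphism classes, of sizes exactly $2n_1,\ldots,2n_k$. For product measures on three symbols, homeomorphism classes are still finite, but a class of mutual continuous images can contain infinitely many of them.
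\end{abstract}

\section{Introduction}

Let $\O=\{0,1\}^{\mathbb{N}}$. For $0<r<1$, let $\mu_r$ be the product measure on $\O$ under which each coordinate equals $1$ with probability $r$. A measure $\nu$ is a \textbf{continuous image} of $\mu$ if $\nu=\mu\circ h^{-1}$ for a continuous map $h$. The two measures are \textbf{homeomorphic} if $h$ can be taken to be a homeomorphism. Exchanging the two symbols shows that $\mu_r$ and $\mu_{1-r}$ are always homeomorphic.

To each clopen set $U\subseteq\O$ belongs a polynomial $P_U\in\Z[X]$ with $\mu_r(U)=P_U(r)$ for all $r$. These are the \textbf{partition polynomials}. It is known \cite{Ma} that $\mu_s$ is a continuous image of $\mu_r$ exactly when $s=P_U(r)$ for some $U$. If this holds in both directions, $r$ and $s$ are called \textbf{binomially equivalent}. We write $[r]$ for the binomial equivalence class of $r$. It is a union of \textbf{homeomorphism classes}, that is, of sets of parameters whose measures are homeomorphic.

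Navarro-Berm\'udez \cite{Nav} proved that $[r]=\{r,1-r\}$ if $r$ is rational or transcendental, and Huang \cite{Hu} proved the same for quadratic integers. Huang also found larger classes, and Pinch \cite{Pi} showed that there is no bound on their size. The first non-trivial homeomorphism is due to Navarro-Berm\'udez and Oxtoby \cite{NavOx}, and many more come from \cite{DM,DMY,ADMY}. Mauldin \cite[Problem 1065]{Ma} asked whether $[r]$ is always a single homeomorphism class. Austin \cite{Au} gave a cubic $r$ for which it contains at least two. Yingst \cite{Y} then found necessary and sufficient conditions for a given pair $\mu_r,\mu_s$ to be homeomorphic.

A test for pairs does not say how many members a class has, or how they are distributed. The following question of Mauldin \cite[Problem 1067]{Ma} is listed as open in \cite{DM}, and we know of no published answer.

\begin{prob}
Can a homeomorphism class, or a binomial equivalence class, be infinite?
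\end{prob}

We answer this, and at the same time give the sharpest form of Austin's theorem.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Every binomial equivalence class is finite.
\item[(b)] Let $n_1,\ldots,n_k$ be positive integers with sum $n$. There are infinitely many binomial equivalence classes which are the union of exactly $k$ homeomorphism classes, of sizes exactly $2n_1,\ldots,2n_k$. They can be taken to consist of algebraic numbers of degree $4n+1$.
\end{enumerate}
\end{theorem}

Since $[1/2]=\{1/2\}$ and all other homeomorphism classes have even size, the theorem lists every possibility. For instance, $n_1=\cdots=n_k=1$ gives a complete class of $2k$ mutual continuous images in which the only homeomorphic pairs are the pairs $\mu_r,\mu_{1-r}$.

Section 2 translates the two equivalence relations into arithmetic and proves (a). Section 3 proves (b), and Section 4 treats larger alphabets. We end this section with two lemmas about polynomials. The first is essentially the description of partition polynomials in \cite{DMY}. A \textbf{cylinder of length} $l$ is a set obtained by fixing the first $l$ coordinates.

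\begin{lem}\label{lem:split}
Let $U$ be clopen, and let $P_U=\sum_\alpha F_\alpha$ be a finite sum of integer polynomials, each positive on $(0,1)$. Then $U$ has a partition into clopen sets $U_\alpha$ with $P_{U_\alpha}=F_\alpha$.
\end{lem}

\pf The polynomials $X^a(1-X)^{l-a}$, $0\le a\le l$, form a $\Z$-basis of the integer polynomials of degree at most $l$. For large $l$ each $F_\alpha$ has non-negative coefficients in this basis: remove its factors $X$ and $1-X$ and apply P\'olya's theorem \cite[Theorem 56]{HLP}. For large $l$ the coefficients of $P_U$ count the cylinders of length $l$ in $U$ with $a$ ones. Share out these cylinders accordingly. \qed

Now let $r\in(0,1)$ be algebraic, with primitive minimal polynomial $m\in\Z[X]$. Let $\Sigma$ be the set of zeros of $X(1-X)m$ in $[0,1]$. For $f,g\in\Z[X]$ we write $f\sim g$ if they agree at $0$, $1$ and $r$. By Gauss's lemma this means that $X(1-X)m$ divides $f-g$ in $\Z[X]$.

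\begin{lem}\label{lem:lift}
Let $(w_\alpha)$ be a finite family of polynomials of the form $X^a(1-X)^b$ which includes a power of $X$ and a power of $1-X$. Let $u\in\Z[X]$ be positive on $[0,1]$, and let $f_\alpha\in\Z[X]$ be positive on $\Sigma$, with $\sum w_\alpha f_\alpha\sim u$. Then there are $u_\alpha\sim f_\alpha$, positive on $[0,1]$, with $\sum w_\alpha u_\alpha=u$.
\end{lem}

\pf We first show that a continuous function $\phi$ on $[0,1]$ which vanishes on $\Sigma$ is a uniform limit of integer polynomials $g\sim0$. We may assume that $\phi$ vanishes near $\Sigma$, so that $\chi=\phi/m$ is continuous and vanishes at $0$ and $1$. The classical rounded Bernstein polynomial
\[\sum_{a=1}^{l-1}\left\lfloor \chi(a/l)\binom la\right\rfloor X^a(1-X)^{l-a}\]
is within $1/l$ of the Bernstein polynomial of $\chi$, and so tends uniformly to $\chi$. Multiplying by $m$ gives the assertion.

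Choose positive continuous functions $\chi_\alpha$ on $[0,1]$ equal to $f_\alpha$ on $\Sigma$, and put $\phi_\alpha=u\chi_\alpha/\sum_\beta w_\beta\chi_\beta$. These functions are positive, agree with $f_\alpha$ on $\Sigma$, and satisfy $\sum w_\alpha\phi_\alpha=u$. Since a power of $X$ and a power of $1-X$ generate the unit ideal, we can fix $v_\alpha\in\Z[X]$ with $\sum v_\alpha w_\alpha=1$. Now take $g_\alpha\sim f_\alpha$ uniformly close to $\phi_\alpha$. The error $E=u-\sum w_\alpha g_\alpha$ is uniformly small and $E\sim0$. For close enough approximations, $u_\alpha=g_\alpha+v_\alpha E$ has the required properties. \qed

\section{The ideas behind the construction}

\subsection*{Finiteness}

Suppose that $s=P(r)$ for a partition polynomial $P$. Since $P(0)$ and $P(1)$ lie in $\{0,1\}$, the polynomial $X(1-X)$ divides $P(1-P)$. Hence
\begin{equation}\label{eq:div}
s\in[r]\quad\Longrightarrow\quad \Z[s]=\Z[r]\ \hbox{ and }\ \frac{s(1-s)}{r(1-r)}\hbox{ is a unit of }\Z[r].
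\end{equation}
This brings in the theory of unit equations, from which we need the following.

\begin{theorem}\label{thm:unit}
Let $A$ be a finitely generated subring of $\R$ and let $l\ge2$. The equation $x_1+\cdots+x_l=1$ has only finitely many solutions in positive units of $A$.
\end{theorem}

Indeed, the unit group of $A$ is finitely generated \cite[Chapter 2, \S7]{La}. In such a group the equation has only finitely many solutions with no vanishing subsum \cite{ESS}, and positivity excludes vanishing subsums.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}(a)}\hspace{5pt} If $s\in[r]$, then by (\ref{eq:div}) the numbers $s$ and $1-s$ are positive units of $\Z[r,1/(r(1-r))]$ with sum $1$. \qed

\subsection*{An arithmetic test}

\begin{dfn}
Algebraic numbers $r,s\in(0,1)$ are \textbf{aligned} if
\begin{enumerate}
\item[(i)] they generate the same ring $R=\Z[r]=\Z[s]$;
\item[(ii)] $s/r$ and $(1-s)/(1-r)$ are units of $R$;
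\item[(iii)] for each embedding $\sigma:R\to\R$, we have $\sigma(r)\in(0,1)$ if and only if $\sigma(s)\in(0,1)$.
\end{enumerate}
\end{dfn}

The next proposition should be regarded as a version of Yingst's characterization \cite{Y}, and we do not claim it as new. We prove it in the form that we need. The use of the points with a single $1$ comes from \cite{Au}, and the back-and-forth scheme follows \cite{DM}.

\begin{prop}\label{prop:test}
Let $r,s\in(0,1)$ be algebraic, and let $R=\Z[r]$.
\begin{enumerate}
\item[(a)] $s\in[r]$ if and only if $r$ is aligned with $s$ or with $1-s$.
\item[(b)] If $r$ and $s$ are aligned, then $\mu_r$ and $\mu_s$ are homeomorphic if and only if
\begin{equation}\label{eq:cong}
\frac sr\equiv1 \pmod{rR}\qquad\hbox{and}\qquad \frac{1-s}{1-r}\equiv1\pmod{(1-r)R}.
\end{equation}
\end{enumerate}
\end{prop}

\pf (a) Let $s\in[r]$, with $s=P(r)$ for a partition polynomial $P$. Condition (i) is in (\ref{eq:div}). Condition (iii) holds because non-constant partition polynomials map $(0,1)$ into itself. By (\ref{eq:div}), for (ii) it is enough to arrange that $r\mid s$ and $1-r\mid 1-s$ in $R$, replacing $s$ by $1-s$ if necessary.

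This is immediate if $P(0)\ne P(1)$. Otherwise we may assume that $P(0)=P(1)=0$, so that $r(1-r)\mid s$. As $r$ is a partition polynomial in $s$, the number $s$ divides $r$ or $1-r$. In the first case $1-r$ is a unit and $s$ will do. In the second case $r$ is a unit and $1-s$ will do.

Conversely, let $r$ and $s$ be aligned. Both are congruent to $1$ modulo $1-r$ and to $0$ modulo $r$, so
\begin{equation}\label{eq:auto}
\frac sr\equiv1\pmod{(1-r)R}\qquad\hbox{and}\qquad\frac{1-s}{1-r}\equiv1\pmod{rR}.
\end{equation}
Thus there is $f_1\in\Z[X]$ with $f_1(r)=s/r$ and $f_1(1)=1$. After adding a multiple of $(1-X)m$, we also have $f_1(0)>0$. Similarly there is $f_2$ with $f_2(r)=(1-s)/(1-r)$, $f_2(0)=1$ and $f_2(1)>0$. Both are positive on $\Sigma$ by (iii), and $Xf_1+(1-X)f_2\sim1$. Lemmas \ref{lem:lift} and \ref{lem:split} give a clopen set $U$ with $P_U=Xu_1$ and $u_1\sim f_1$, so $\mu_r(U)=s$. By symmetry, $s\in[r]$.

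\medskip
(b) Suppose that $h$ is a homeomorphism with $\mu_s(h(U))=\mu_r(U)$ for all clopen $U$. We prove the first congruence; the second follows by exchanging the symbols. We may assume that the ideal $I=rR=sR$ is proper.

Let $o=(0,0,\ldots)$, and let $Y$ be the set of points with exactly one coordinate equal to $1$. For clopen $U$ we have $P_U(0)=1$ if $o\in U$, and
\[P_U\equiv \#(U\cap Y)\,X\pmod{X^2}\qquad\hbox{if }o\notin U.\]
So, for either measure, a clopen set contains $o$ exactly when its measure lies outside $I$. It follows that $h(o)=o$. Since $o$ is the only limit point of $Y$, a point $y\in Y$ has a clopen neighbourhood $U\not\ni o$ with $U\cap Y=\{y\}$ and $\varepsilon=\#(h(U)\cap Y)\le1$. Comparing measures gives $r\equiv\varepsilon s\pmod{I^2}$, so $1\equiv\varepsilon s/r\pmod I$. Hence $\varepsilon=1$, and the congruence follows.

Now assume (\ref{eq:cong}). Let $G$ be the group of units of $R$ that are congruent to $1$ modulo $r(1-r)$ and are positive under every embedding $\sigma$ with $\sigma(r)\in(0,1)$. This group is unchanged if $r$ is replaced by $s$. By (\ref{eq:cong}) and (\ref{eq:auto}) it contains $s/r$ and $(1-s)/(1-r)$.

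Say that a clopen set $U$ has \textbf{type} $(i,j)$ if $P_U=X^i(1-X)^ju$, where $u$ is positive on $[0,1]$ and $u(0)=u(1)=1$. Call $(U,V)$ \textbf{matched} if $U$ and $V$ have the same type and $\mu_r(U)=\mu_s(V)$. We claim that if $(U,V)$ is matched, and $V$ is cut into cylinders $V_\alpha$ of one large length, then $U$ has a clopen partition $(U_\alpha)$ with every $(U_\alpha,V_\alpha)$ matched.

Write $P_U=X^i(1-X)^ju$ and $P_V=X^i(1-X)^jv$. The orders of vanishing of $P_V$ at $0$ and $1$ show that $P_{V_\alpha}=X^i(1-X)^jw_\alpha$, with $w_\alpha$ of the form $X^a(1-X)^b$. As $\sum w_\alpha=v$ and $v(0)=v(1)=1$, the $w_\alpha$ include a power of $X$ and a power of $1-X$. The number $P_{V_\alpha}(s)/P_{V_\alpha}(r)$ lies in $G$. It therefore equals $f_\alpha(r)$ for some $f_\alpha\in\Z[X]$ which is positive on $\Sigma$ and has $f_\alpha(0)=f_\alpha(1)=1$.

The polynomials $\sum w_\alpha f_\alpha$ and $u$ both equal $1$ at $0$ and $1$, and they agree at $r$ because $\mu_r(U)=\mu_s(V)$. Lemmas \ref{lem:lift} and \ref{lem:split} now give a partition of $U$ with $P_{U_\alpha}=P_{V_\alpha}u_\alpha$, where $u_\alpha\sim f_\alpha$ is positive on $[0,1]$. This proves the claim.

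The claim also holds with the two sides exchanged. Start from the matched pair $(\O,\O)$ and refine the two sides alternately, using longer and longer cylinders. This produces an automorphism of the algebra of clopen sets which carries $\mu_r$ to $\mu_s$, and hence the required homeomorphism. \qed

\subsection*{A first example}

The test easily gives many non-homeomorphic measures in one class. Let $\ell\ge5$ be prime, and put
\[\rho_j=\sin^2(\pi j/\ell),\qquad 1\le j\le(\ell-1)/2.\]
Given $i$ and $j$, choose an odd $a>0$ with $ai\equiv j\pmod\ell$. Then $\rho_j=T(\rho_i)$, where $T\in\Z[X]$ is defined by $T(\sin^2x)=\sin^2ax$. We have $T(0)=0$, $T(1)=1$ and $T'(0)=a^2$, and all conjugates of the $\rho_j$ lie in $(0,1)$. Using this for both $(i,j)$ and $(j,i)$, we see that $\rho_i$ and $\rho_j$ are aligned, with $\rho_j/\rho_i\equiv a^2$ modulo $\rho_i$.

The homomorphism $\Z[1/2,e^{2\pi\sqrt{-1}/\ell}]\to\mathbb{F}_\ell$ sending the root of unity to $1$ kills $\rho_i$. So (\ref{eq:cong}) would force $a^2\equiv1\pmod\ell$, that is, $i=j$. Thus the $\mu_{\rho_j}$ are pairwise non-homeomorphic. For $\ell=5$ we get the quadratic pair $(5\pm\sqrt5)/8$, and by \cite{Nav} no smaller degree is possible.

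This example does not tell us what else the class contains, and that is the main difficulty in Theorem \ref{thm:main}(b). To list a class we must solve a unit equation completely. We shall therefore work in a one-parameter family of number fields in which explicit units generate a subgroup of small index, a device familiar from Thomas's work on Thue equations \cite{Th}. Baker's method then leaves so few candidates for unwanted members that most values of the parameter avoid them all.

\section{Construction of the classes}

Fix $n_1,\ldots,n_k$ with sum $n$, and put $N=2n$ and $d=2N+1$. Divide $\{1,\ldots,n\}$ into blocks $B_1,\ldots,B_k$ with $\#B_j=n_j$.

We use the Mason--Stothers theorem \cite{St}: if three non-zero, pairwise coprime complex polynomials have sum zero and are not all constant, then each has degree less than the number of distinct roots of their product.

\begin{lem}\label{lem:choice}
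There are numbers $c_i=4^{e_i}$, $1\le i\le n$, with $e_i$ a positive integer and $e_i\equiv j\pmod{3^{d-1}}$ for $i\in B_j$, having the following properties.
\begin{enumerate}
\item[(i)] The set $C=\{c_1,4c_1,\ldots,c_n,4c_n\}$ has $N$ elements.
\item[(ii)] Let $P,Q,W$ be pairwise coprime products of factors $1-cX$ with $c\in C$, repetitions allowed, and not all equal to $1$. If $3P+Q=4W$, then $(P,Q,W)=(1,\,1-4c_iX,\,1-c_iX)$ for some $i$.
\end{enumerate}
\end{lem}

\pf In (ii) all degrees are less than $N$, by Mason--Stothers. Regard the $c_i$ as indeterminates. There are finitely many triples $(P,Q,W)$ of products of fewer than $N$ factors $1-c_iX$, $1-4c_iX$ in which no factor is shared by two members. Each $c_i$ is allowed to range over an infinite set, and a non-zero polynomial cannot vanish on a product of infinite sets. So we can choose values for which (i) holds, and for which one of these triples satisfies $3P+Q=4W$ only if it does so identically in $c_1,\ldots,c_n$.

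Consider such an identity, and let $J$ be the non-empty set of indices occurring in it. For $i\in J$, put $c_i=1$ and all other $c_j=0$. We obtain an identity between pairwise coprime products of $1-X$ and $1-4X$, not all constant. By Mason--Stothers they have degree at most $1$, so they are $1-pX$, $1-qX$ and $1-wX$. Here $p,q,w\in\{0,1,4\}$ are not all zero, neither $1$ nor $4$ is repeated, and $3p+q=4w$. The only solution is $(p,q,w)=(0,4,1)$. Therefore
\[P=1,\qquad Q=\prod_{i\in J}(1-4c_iX),\qquad W=\prod_{i\in J}(1-c_iX).\]
The leading coefficients give $4^{\#J}=4$, so $\#J=1$. \qed

Fix these $c_i$. For a positive integer $t\equiv2\pmod4$, let
\[F_t(X)=X^d+t\prod_{c\in C}(1-cX)^2.\]
This polynomial is monic of degree $d$, and is Eisenstein at $2$. Its real roots are negative, and a negative number $\theta$ is a root exactly when
\begin{equation}\label{eq:t}
t=|\theta|\prod_{c\in C}\left(\frac{|\theta|}{1+c|\theta|}\right)^2.
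\end{equation}
The right side increases from $0$ to $\infty$ with $|\theta|$, so there is exactly one real root $\theta=\theta_t$.

Let $K=\Q(\theta)\subset\R$, with ring of integers $\OK$. The field $K$ has one real place and $N$ complex places, and $2\OK=\p^d$ for a prime ideal $\p$. For $c\in C$, the number $\eta_c=1-c\theta>1$ has norm $c^dF_t(1/c)=1$, and so is a unit of $\OK$. Define
\[r_i=\frac{3}{4\eta_{c_i}}\in(0,1),\qquad\hbox{so that}\qquad 1-r_i=\frac{\eta_{4c_i}}{4\eta_{c_i}}.\]
Each $r_i$ has degree $d$.

\begin{lem}\label{lem:members}
The $2n$ numbers $r_i,1-r_i$ are distinct and binomially equivalent. The measures $\mu_{r_i}$ and $\mu_{r_j}$ are homeomorphic if and only if $i$ and $j$ lie in the same block.
\end{lem}

\pf The number $4r_i$ is an algebraic integer of norm $3^d$, so its monic minimal polynomial $g$ has $g(0)=-3^d$. The polynomial $g(4X)$ is primitive, and is therefore the primitive minimal polynomial of $r_i$. Hence
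\[\Z[r_i]/r_i\Z[r_i]\cong\Z/3^d\Z.\]
The equation $g(4r_i)=0$ also shows that $3^d\in4\Z[r_i]$, so $1/2\in\Z[r_i]$.

Put $\lambda=c_j/c_i=4^{e_j-e_i}$. Then $(1-\lambda)/3\in\Z[1/2]$, and direct calculation gives
\begin{equation}\label{eq:ratio}
\frac{r_i}{r_j}=\frac{\eta_{c_j}}{\eta_{c_i}}=\lambda+\frac43(1-\lambda)r_i\in\Z[r_i].
\end{equation}
The inverse of a unit $u$ of $\OK$ belongs to $\Z[u]$. So $r_j/r_i\in\Z[r_i]$, and by symmetry the ring $R=\Z[r_i]$ does not depend on $i$. For the same reason $4(1-r_i)$, and hence $1-r_i$, is a unit of $R$.

As $K$ has only one real embedding, $r_i$ and $r_j$ are aligned. The $r_i$ are distinct non-units of $R$ and the $1-r_i$ are units, so the first assertion follows from Proposition \ref{prop:test}(a).

The second congruence in (\ref{eq:cong}) is vacuous here. By (\ref{eq:ratio}), the first says that $4^{e_j-e_i}=1$ in $\Z/3^d\Z$. The order of $4$ modulo $3^d$ is $3^{d-1}\ge k$, so this holds exactly when $i$ and $j$ lie in the same block. \qed

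It remains to choose $t$ so that $[r_1]$ has no other members. Let $S$ consist of $\p$ and the infinite places of $K$. The $S$-units are then the units of $\OK[1/2]$, a ring which contains $R$. If $s$ is aligned with $r_1$, then
\begin{equation}\label{eq:xy}
x=\frac{s}{3(1-s)}\quad\hbox{and}\quad y=\frac1{1-s}\quad\hbox{are positive $S$-units with}\quad y-3x=1.
\end{equation}

We quote two results. The regulator of a number field is bounded below by a positive absolute constant \cite{Fr}. Next, let $h$ be the absolute logarithmic height, $\Reg_S$ the $S$-regulator, and $\log^*z=\max(\log z,1)$. The theorem of Gy\H{o}ry and Yu \cite[Theorem 1]{GY} implies that $S$-units with $y-3x=1$ satisfy
\begin{equation}\label{eq:GY}
\max(h(x),h(y))\le \kappa\,\Reg_S\log^*\Reg_S.
\end{equation}
Here $\kappa$ depends only on $[K:\Q]$, on $\#S$ and on the largest norm of a prime ideal in $S$. In our case these are $d$, $N+2$ and $2$, whatever the value of $t$.

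\begin{lem}\label{lem:small}
Let $t$ be large, and let $x,y$ be positive $S$-units with $y-3x=1$. Then
\[x=2^a\prod_{c\in C}\eta_c^{a_c},\qquad y=2^b\prod_{c\in C}\eta_c^{b_c},\]
where the powers are positive real numbers, and the exponents are rationals whose denominators and absolute values are at most $(\log t)^{N+1}$.
\end{lem}

\pf Put $L=\log t$. Implied constants may depend on $C$, but not on $t$.

As $t\to\infty$, the polynomial $F_t/t$ tends to $\prod(1-cX)^2$ locally uniformly. So for each $c\in C$ two roots of $F_t$ tend to $1/c$, and they are not real. Let $\sigma_c:K\to\mathbb{C}$ send $\theta$ to one of them. The $\sigma_c$ represent the $N$ complex places. For $c'\ne c$ we have $\sigma_c(\eta_{c'})\to1-c'/c\ne0$. The equation $F_t(\sigma_c\theta)=0$ then shows that $t|\sigma_c(\eta_c)|^2$ tends to a positive limit. Hence
\begin{equation}\label{eq:matrix}
\bigl(\log|\sigma_c(\eta_{c'})|\bigr)_{c,c'\in C}=-\tfrac12L\cdot\mathrm{Id}+O(1).
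\end{equation}

The unit rank of $K$ is $N$. By (\ref{eq:matrix}) the $\eta_c$ are independent units with regulator $O(L^N)$. So, together with $-1$, they generate a subgroup of $\OK^\times$ of index $M=O(L^N)$. Adjoining $2$ gives a maximal independent system of $S$-units, whose regulator is $d\log2$ times that of the $\eta_c$. Therefore $\Reg_S=O(L^N)$, and (\ref{eq:GY}) gives $h(x),h(y)=O(L^N\log L)$.

Let $v=\mathrm{ord}_\p(x)$, so that $|v|=O(h(x))$. Then $x^d/2^v$ is a positive unit of $\OK$, and its $M$th power is a product of integer powers of the $\eta_c$. This gives the required expression for $x$, with $a=v/d$ and with denominators dividing $dM$. Since $\log|\sigma_c(x/2^a)|=O(h(x))$ for all $c$, inverting (\ref{eq:matrix}) gives $a_c=O(h(x))$. The same argument applies to $y$. \qed

To a list $\mathbf{e}=(a,b,(a_c),(b_c))$ of $2N+2$ rationals we attach the functions
\[x_{\mathbf e}(X)=2^a\prod_{c\in C}(1-cX)^{a_c},\qquad y_{\mathbf e}(X)=2^b\prod_{c\in C}(1-cX)^{b_c}\]
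and $\psi_{\mathbf e}=y_{\mathbf e}-3x_{\mathbf e}-1$ on $(-\infty,0]$. They do not depend on $t$. Part (a) of the next lemma is a standard use of Rolle's theorem; compare \cite{LRW}.

\begin{lem}\label{lem:zeros}
\begin{enumerate}
\item[(a)] If $\psi_{\mathbf e}$ is not identically zero, it has at most $N^2+N$ zeros.
\item[(b)] If $\psi_{\mathbf e}$ is identically zero, then $3x_{\mathbf e}/y_{\mathbf e}$ is either the constant $3/4$ or the function $3/(4(1-c_iX))$ for some $i$.
\end{enumerate}
\end{lem}

\pf (a) Put $D=\prod(1-cX)$ and $w=y_{\mathbf e}/x_{\mathbf e}$. Then
\[D\psi_{\mathbf e}'/x_{\mathbf e}=pw-q\]
for polynomials $p,q$ of degree less than $N$. The $N$th derivative of $pw-q$ has the form $\tilde pw/D^N$, where $\tilde p$ is a polynomial of degree at most $(N+1)(N-1)$.

If $\tilde p\ne0$, Rolle's theorem shows that $pw-q$ has at most $N^2-1+N$ zeros. If $\tilde p=0$, then $pw-q$ is a polynomial of degree less than $N$. So either $\psi_{\mathbf e}$ is constant, or $\psi_{\mathbf e}'$ has fewer than $N^2+N$ zeros. One more use of Rolle's theorem gives (a).

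(b) At $X=0$ we get $2^b=3\cdot2^a+1$. Extend the $2$-adic valuation to the algebraic numbers. If $a>0$ it gives $b=0$, and if $a<0$ it gives $b=a$. Both are absurd, so $a=0$ and $b=2$. If $x_{\mathbf e}$ is constant, it follows that $3x_{\mathbf e}/y_{\mathbf e}=3/4$.

Otherwise, continue the identity analytically around the point $1/c$. This multiplies $x_{\mathbf e}$ by $\zeta=e^{2\pi\sqrt{-1}a_c}$ and $y_{\mathbf e}$ by $\zeta'=e^{2\pi\sqrt{-1}b_c}$. Thus $3\zeta x_{\mathbf e}+1=\zeta'(3x_{\mathbf e}+1)$, which forces $\zeta=\zeta'=1$. So all the exponents are integers.

Write $x_{\mathbf e}=P/Q$ in lowest terms, with $P(0)=Q(0)=1$. Then $y_{\mathbf e}=4W/Q$, where $4W=3P+Q$. The polynomials $P,Q,W$ are pairwise coprime products of factors $1-cX$ with $c\in C$. By Lemma \ref{lem:choice},
\[3x_{\mathbf e}/y_{\mathbf e}=3P/(4W)=3/(4(1-c_iX))\]
for some $i$. \qed

\noindent\textbf{Proof of Theorem \ref{thm:main}(b)}\hspace{5pt} Call a positive integer $t\equiv2\pmod4$ \textbf{bad} if some number $s\notin\{r_1,\ldots,r_n\}$ is aligned with $r_1$. We count the bad $t$ in $[T,2T]$, for large $T$.

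Given such $t$ and $s$, define $x,y$ by (\ref{eq:xy}), and let $\mathbf e$ be the list of exponents from Lemma \ref{lem:small}. Then
\[\psi_{\mathbf e}(\theta_t)=0\qquad\hbox{and}\qquad s=3x_{\mathbf e}(\theta_t)/y_{\mathbf e}(\theta_t).\]
The number $s$ is not one of the $r_i$, and it is not $3/4$ because it generates $K$. By Lemma \ref{lem:zeros}(b), $\psi_{\mathbf e}$ is not identically zero.

The entries of $\mathbf e$ have denominators and absolute values at most $(\log2T)^{N+1}$. So only $(\log T)^{O(1)}$ lists arise as $t$ runs through $[T,2T]$. Each allows at most $N^2+N$ values of $\theta_t$, by Lemma \ref{lem:zeros}(a), and $\theta_t$ determines $t$ by (\ref{eq:t}). Hence only $(\log T)^{O(1)}$ of the $T/4+O(1)$ admissible values of $t$ in $[T,2T]$ are bad.

If $t$ is not bad, Proposition \ref{prop:test}(a) and Lemma \ref{lem:members} give
\[[r_1]=\{r_1,1-r_1,\ldots,r_n,1-r_n\}.\]
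The homeomorphism classes in it are the sets $\{r_i,1-r_i:i\in B_j\}$, of sizes $2n_j$. Different values of $t$ give different values of $r_1$, so we obtain infinitely many classes. \qed

\section{Larger alphabets}

For a probability vector $p=(p_1,\ldots,p_l)$ with positive entries and $l\ge2$, let $\mu_p$ be the corresponding product measure on the Cantor set $\{1,\ldots,l\}^{\mathbb N}$. One half of Theorem \ref{thm:main}(a) survives in this setting, and the other half fails as soon as a third symbol is allowed.

\begin{theorem}
\begin{enumerate}
\item[(a)] For every $p$ and every $l'\ge2$, there are only finitely many $q=(q_1,\ldots,q_{l'})$ such that $\mu_q$ is homeomorphic to $\mu_p$.
\item[(b)] For every $r\in(0,1)$ there are infinitely many pairwise non-homeomorphic product measures $\mu_q$ on three symbols such that $\mu_q$ and $\mu_r$ are continuous images of each other.
\end{enumerate}
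\end{theorem}

\pf (a) Suppose that $\mu_q$ is homeomorphic to $\mu_p$. The measures of the clopen sets generate the ring $R=\Z[p_1,\ldots,p_l]$, so also $R=\Z[q_1,\ldots,q_{l'}]$. Let $V_j$ be the set of sequences beginning with the symbol $j$. Every clopen subset of $V_j$ has $\mu_q$-measure in $q_jR$. The set corresponding to $V_j$ under the homeomorphism contains a cylinder, whose $\mu_p$-measure is a monomial in $p_1,\ldots,p_l$. So $q_j$ divides this monomial in $R$. Thus the $q_j$ are positive units of $R[1/(p_1\cdots p_l)]$ with sum $1$, and Theorem \ref{thm:unit} applies.

(b) For $j\ge1$ take
\[q=\bigl(r,\ (1-r)r^j,\ (1-r)(1-r^j)\bigr).\]
Merging the last two symbols maps $\mu_q$ to $\mu_r$. In the other direction, cut a sequence in $\O$ into blocks of length $j+1$. Code a block by the first symbol if it begins with $1$, by the second if it is $01\cdots1$, and by the third otherwise. This maps $\mu_r$ to $\mu_q$. These vectors $q$ are distinct, so by (a) they represent infinitely many homeomorphism classes. \qed

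We do not obtain an analogue of Proposition \ref{prop:test} for three or more symbols.

\end{document}
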